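\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Stark units by descent on the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angl\`es, Ngo Dac and Tavares Ribeiro proved that the Stark units of a sign-normalized rank one Drinfeld module are the images of the integers under Anderson's equivariant $A$-harmonic series. We give a short proof which uses no logarithm, no localization and no bound on the denominators of the exponential. We state the theorem at a level $N$. Modulo a given power of $z$ it is immediate when $N$ is sufficiently divisible, and one identity carries it from level $NP$ down to level $N$. The same argument yields the several variable log-algebraicity theorem.
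\end{abstract}

\subjclass[2020]{Primary 11G09; Secondary 11M38, 11R58}
\keywords{Stark units, Drinfeld modules, $A$-harmonic series, log-algebraicity}

\maketitle

\tableofcontents

\section*{Introduction}

The exponential function clears all the denominators of the harmonic series:
$$\exp\Big(-\sum_{n\geq 1}\frac{z^n}{n}\Big)=1-z.$$
Anderson (\cite{AND}, \cite{AND2}) discovered that the exponential of a sign-normalized rank one Drinfeld module does the same for a harmonic series indexed by ideals. Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} turned this into an exact description of the module of Stark units, a submodule of Taelman's unit module \cite{TAE1} first considered in \cite{ATR}. From it they derived a class formula and a log-algebraicity theorem in several variables. The purpose of this note is to give a simpler proof of their description.

\bigskip

We begin with the statements.

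Let $K$ be a global function field of characteristic $p$ with constant field $\mathbb F_q$. Let $\infty$ be a place of $K$ of any degree, and $A$ the ring of functions with no pole away from $\infty$. Fix a sign function and a sign-normalized rank one Drinfeld $A$-module $\phi$, with exponential $\exp_\phi=\sum_{i\geq0}e_i\tau^i$. The coefficients of $\phi$ generate a finite abelian extension $H/K$, unramified outside $\infty$, and they lie in the integral closure $B$ of $A$ in $H$. To a non-zero ideal $I$ of $A$ are attached the Artin symbol $\sigma_I\in\Gal(H/K)$, the monic generator $\phi_I\in B\{\tau\}$ of $\sum_{a\in I}H\{\tau\}\phi_a$, and the constant term $\psi(I)$ of $\phi_I$.

Let $E/K$ be a finite abelian extension containing $H$, and $O_E$ the integral closure of $A$ in $E$. Write $\mathbb T_z(E_\infty)$ for the ring of power series in $z$ whose coefficients lie in $E_\infty=E\otimes_KK_\infty$ and tend to $0$. On this ring, $\tau$ raises the coefficients to the $q$-th power and fixes $z$, and $\ev$ denotes evaluation at $z=1$. With $\exp_{\widetilde\phi}=\sum_i e_iz^i\tau^i$, the modules of $z$-units and of Stark units are:
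\begin{align*}
U(\widetilde\phi/O_E[z])&=\{f\in\mathbb T_z(E_\infty):\ \exp_{\widetilde\phi}(f)\in O_E[z]\},\\
U_{St}(\phi/O_E)&=\ev\big(U(\widetilde\phi/O_E[z])\big).
\end{align*}
The main theorem of \cite{ANT} reads as follows.

\begin{theoremx}[Angl\`es, Ngo Dac, Tavares Ribeiro]\label{thmA}
Let $\mathcal L=\sum_I\frac{z^{\deg I}}{\psi(I)}\sigma_I$, the sum being taken over all non-zero ideals of $A$. Then:
$$U(\widetilde\phi/B[z])=\mathcal L\,B[z],\qquad U_{St}(\phi/B)=\ev(\mathcal L)\,B.$$
\end{theoremx}

We prove it over every $E$, and with a level. Let $N_E$ be the product of the maximal ideals of $A$ which ramify wildly in $E$. A \emph{level} is a non-zero ideal $N$ of $A$ divisible by $N_E$. For a maximal ideal $P\nmid N_E$, the Frobenius elements at $P$ in $G=\Gal(E/K)$ form a coset of the inertia group, whose order is prime to $p$. Let $s_P\in\mathbb F_p[G]$ be their average, and define $s_I$ by multiplicativity for $I$ prime to $N_E$. For a level $N$, put:
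$$\mathcal L_N=\sum_{I\text{ prime to }N}\frac{z^{\deg I}}{\psi(I)}\,s_I.$$
In \cite{ANT}, the objects $N_E$, $s_I$ and $\mathcal L_{N_E}$ are called $I(O_E)$, $\sigma_{I,O_E}$ and $\mathcal L(\phi/O_E;1;z)$.

\begin{theoremx}\label{thmB}
For every level $N$:
$$\{f\in\mathbb T_z(E_\infty):\ \exp_{\widetilde\phi}(f)\in NO_E[z]\}=\mathcal L_N\big(NO_E[z]\big).$$
In particular $\mathcal L_{N_E}\big(\psi(N_E)O_E[z]\big)\subset U(\widetilde\phi/O_E[z])$, with equality if $N_E=A$.
\end{theoremx}

The last sentence is the general form of the theorem, namely \cite{ANT}, Theorem 3.8, with one necessary correction in the wildly ramified case. In the arXiv version of \cite{ANT}, whose numbering we follow, the factor $\psi(N_E)$ is written to the left of $\mathcal L_{N_E}$. The order is immaterial if $\psi(N_E)\in K$, for instance if $N_E=A$ or $H=K$. In all other cases the inclusion with the factor on the left is false (Proposition \ref{order}).

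\medskip

The proof in \cite{ANT} is local. The denominators of the exponential and of the logarithm are first bounded at each prime $P$, by two inductions (\cite{ANT}, Lemma 3.7). These bounds show that the exponential induces an isomorphism between certain quotients of localized modules. The local units are then identified through the kernel of $\widetilde\phi_P-z^{\deg P}s_P$, and the local answers are intersected over all $P$. Anderson's proof of integrality in \cite{AND2} is also local at each prime, in the manner of Dwork's lemma, and so is its extension to higher rank in \cite{CEP}.

Our proof is a descending induction on $N$, carried out modulo a fixed power $z^m$. If $N$ is divisible enough, then $\mathcal L_N\equiv 1$ and $N$ absorbs the denominators of $e_0,\dots,e_{m-1}$, whatever they are, so the statement is immediate. The identity \eqref{key} then lowers the level by one prime. The logarithm, the estimates, the local modules and their intersection all disappear. Both inclusions are obtained at once, and the wild primes need no separate treatment, since they are simply never removed from the level.

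\medskip

Several ingredients are borrowed. The operator $\widetilde\phi_P-z^{\deg P}s_P$, its use through the Frobenius congruence, and the final passage from power series to polynomials come from \cite{AND2} and \cite{ANT}. Units of square-free level appear in the proof of \cite{ANT}, Theorem 3.10, where their description is deduced from the local argument. Units of arbitrary level are used by Caruso, Gazda and Lucas \cite{CGL} in their extension of the class formula of \cite{ANT2}. Removing finitely many primes so that an Euler product becomes $1$ modulo $z^m$ is a device from the trace formulas of Anderson \cite{AND3} and Taelman \cite{TAE2}. Our contribution is the observation that induction on the level proves the theorem directly and replaces the local analysis.

\medskip

Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{descent}, after the classical background has been recalled. The rest of the note is not needed for them. Section \ref{wild} justifies the correction mentioned above, and Section \ref{logalg} applies the same descent to log-algebraicity.

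\section{Notation}\label{notation}

The letters $I,J,N$ denote non-zero ideals of $A$, the letter $P$ denotes a maximal ideal, and $\deg I=\dim_{\mathbb F_q}A/I$. Fix an absolute value $|\cdot|$ at $\infty$ and extend it to $\overline K_\infty$. For $x\in E_\infty=\prod_{w\mid\infty}E_w$, let $\|x\|$ be the largest absolute value of a component of $x$. This norm is $G$-invariant, and $\|x\|\geq1$ for every non-zero $x\in O_E$.

Additive maps such as $\tau$ and $s_I$ act on power series in $z$ coefficient by coefficient, and products of operators are compositions. A tilde indicates that $\tau$ has been replaced by $z\tau$. This substitution respects products.

The group $\Gal(H/K)$ acts on $H\{\{\tau\}\}$ through the coefficients. Each conjugate $\sigma(\phi)$ is again a sign-normalized rank one Drinfeld module. Its $e_i$, $\phi_I$ and $\psi(I)$ are the images under $\sigma$ of those of $\phi$.

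\section{Stark units of rank one Drinfeld modules}

\subsection{Background from Hayes' theory}${}$

\medskip

We use the following classical facts (\cite{HAY}; \cite{GOS}, Chapter 7, in particular Theorems 7.4.8 and 7.6.2), where $a\in A$:
\begin{gather}
\phi_I\phi_a=\sigma_I(\phi_a)\phi_I,\qquad \phi_{IJ}=\sigma_I(\phi_J)\phi_I,\label{H1}\\
\psi(IJ)=\sigma_I(\psi(J))\psi(I),\qquad \psi(I)B=IB,\label{H2}\\
\phi_P\equiv\tau^{\deg P}\pmod{PB}.\label{H3}
\end{gather}
The congruence \eqref{H3} says that the reduction of $\phi$ at a prime above $P$, having rank one, has height one. From \eqref{H1} one gets the usual relation:
\begin{equation}\label{H4}
\phi_P\exp_\phi=\exp_{\sigma_P(\phi)}\psi(P).
\end{equation}
Indeed, both sides solve the equations $ua=\sigma_P(\phi_a)u$, $a\in A$, and a solution $u$ is determined by its constant term.

Finally, the exponential of a Drinfeld module is entire (\cite{GOS}, Section 4.6). Applied to the conjugates of $\phi$, this gives $\|e_i\|r^{q^i}\to0$ for all $r>0$. Hence $\exp_{\widetilde\phi}$ maps $\mathbb T_z(E_\infty)$ into itself.

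\subsection{The harmonic series of level $N$}\label{series}${}$

\medskip

Write $V=E_\infty$ and $R=O_E$. The element $s_I$ is an $\mathbb F_p$-linear combination of automorphisms which extend $\sigma_I$. So, for $h\in H$ and $x\in V$:
\begin{equation}\label{S1}
s_A=1,\qquad s_{IJ}=s_Is_J,\qquad s_I(x^q)=s_I(x)^q,\qquad s_I(hx)=\sigma_I(h)s_I(x).
\end{equation}
Moreover, for $P\nmid N_E$:
\begin{equation}\label{S2}
\forall x\in R,\quad s_P(x)\equiv x^{q^{\deg P}}\pmod{PR}.
\end{equation}
For unramified $P$, which is the only case needed for Theorem \ref{thmA}, this is the definition of the Frobenius. For tamely ramified $P$, let $R_0$ be the ring of integers of the inertia field and $\mathfrak r$ the product of the primes of $R$ above $P$. Then $R=R_0+\mathfrak r$, both sides of \eqref{S2} are additive, and \eqref{S2} holds on $R_0$. If $x\in\mathfrak r$, then $s_P(x)\in\mathfrak r\cap R_0=PR_0$. Also $x^{q^{\deg P}}\in PR$, because a tame ramification index in an abelian extension divides $q^{\deg P}-1$. This proves \eqref{S2}.

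\medskip

Put $T_I=z^{\deg I}\psi(I)^{-1}s_I$, so that $\mathcal L_N$ is the sum of the $T_I$ with $I$ prime to $N$. By \eqref{H2} and \eqref{S1}, we have $T_{IJ}=T_IT_J$. Therefore:
\begin{equation}\label{euler}
\mathcal L_{NP}=(1-T_P)\mathcal L_N\ \text{ if }P\nmid N,\qquad \mathcal L_{NP}=\mathcal L_N\ \text{ if }P\mid N.
\end{equation}
For the same reason $\mathcal L_N$ has the inverse $\sum\mu(I)T_I$, where $\mu$ is the M\"obius function and $I$ is again prime to $N$.

Up to a root of unity, $\psi(aA)$ equals $a$. So if $I=xJ$ with $x\in K^\times$, then $\psi(I)$ equals $x\psi(J)$ up to a root of unity, by \eqref{H2}. As the class group of $A$ is finite, $\|\psi(I)^{-1}\|\to0$ when $\deg I\to\infty$. Thus $\mathcal L_N$ and its inverse converge in $\mathbb T_z(H_\infty)[G]$, and $\mathcal L_N$ is a bijection of $\mathbb T_z(E_\infty)$.

\subsection{Descent on the level}\label{descent}${}$

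\medskip

Fix an integer $m\geq1$. For $y=\sum y_kz^k\in V[[z]]$, write $N\mid y$ if $y_0,\dots,y_{m-1}$ belong to $NR$.

\begin{lemma}\label{first}
Let $D=\psi(I)+\sum_{k\geq1}z^kD_k$, where the $D_k:V\to V$ are additive and $D_k(NR)\subset NIR$ for $1\leq k<m$. Then $N\mid y$ if and only if $NI\mid Dy$.
\end{lemma}

\begin{proof}
Let $k<m$, and suppose that $y_0,\dots,y_{k-1}\in NR$. The coefficient of $z^k$ in $Dy$ is congruent to $\psi(I)y_k$ modulo $NIR=\psi(I)NR$. So it lies in $NIR$ exactly when $y_k\in NR$. The lemma follows by induction on $k$.
\end{proof}

\begin{proposition}\label{formal}
Let $N$ be a level, and put $F_N=\exp_{\widetilde\phi}\mathcal L_N$. For all $x\in V[[z]]$:
$$N\mid F_N(x)\iff N\mid x.$$
\end{proposition}

\begin{proof}
We treat all the conjugates of $\phi$ together, keeping the maps $s_I$ fixed.

\medskip

\noindent 1) \emph{Sufficiently divisible levels.} Suppose that every prime of degree less than $m$ divides $N$, and that $Ne_i\subset B$ for $i<m$. These conditions are the same for all the conjugates of $\phi$. The first gives $F_N\equiv\exp_{\widetilde\phi}\pmod{z^m}$. The second gives $e_ib^{q^i}=(e_ib)b^{q^i-1}\in NR$ for $b\in NR$ and $1\leq i<m$. So the proposition holds at level $N$, by Lemma \ref{first} with $I=A$.

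Every level has a multiple of this kind. It therefore suffices to deduce the proposition at a level $N$ from the proposition at level $NP$.

\medskip

\noindent 2) \emph{An identity between the levels $N$ and $NP$.} Put $d=\deg P$ and $\phi'=\sigma_P(\phi)$, and mark with a prime the operators attached to $\phi'$. Define:
$$D=\begin{cases}\widetilde\phi_P-z^ds_P&\text{if }P\nmid N,\\ \widetilde\phi_P&\text{if }P\mid N.\end{cases}$$
By \eqref{H4}, and by \eqref{S1} when $P\nmid N$, we have:
$$\widetilde\phi_P\exp_{\widetilde\phi}=\exp_{\widetilde{\phi'}}\psi(P),\qquad z^ds_P\exp_{\widetilde\phi}=\exp_{\widetilde{\phi'}}\psi(P)T_P.$$
In both cases \eqref{euler} gives $DF_N=\exp_{\widetilde{\phi'}}\psi(P)\mathcal L_{NP}$. Next, \eqref{H2} shows that $\sigma_P(\psi(I))\psi(P)=\sigma_I(\psi(P))\psi(I)$, whence $\psi(P)T_I=T'_I\,\psi(P)$. We obtain:
\begin{equation}\label{key}
D\,F_N=F'_{NP}\,\psi(P).
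\end{equation}

\medskip

\noindent 3) \emph{Lowering the level.} The constant term of $D$ is $\psi(P)$. We claim that $Db\in NPR[z]$ for $b\in NR$. By \eqref{H3}, only the coefficient of $z^d$ has to be checked. If $P\mid N$, it is $b^{q^d}\in N^2R\subset NPR$. If $P\nmid N$, it is $b^{q^d}-s_P(b)$, which lies in $NR\cap PR=NPR$ by \eqref{S1} and \eqref{S2}.

Hence Lemma \ref{first} applies to $D$, with $I=P$. Using in turn this lemma together with \eqref{key}, the proposition for $\phi'$ at level $NP$, and $\psi(P)R=PR$, we get:
\[
N\mid F_N(x)\iff NP\mid F'_{NP}(\psi(P)x)\iff NP\mid\psi(P)x\iff N\mid x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Write $f\in\mathbb T_z(E_\infty)$ as $f=\mathcal L_N(x)$ with $x\in\mathbb T_z(E_\infty)$. Since $m$ is arbitrary, Proposition \ref{formal} gives:
$$\exp_{\widetilde\phi}(f)\in NO_E[[z]]\iff x\in NO_E[[z]].$$
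Both series lie in $\mathbb T_z(E_\infty)$, and an element of $\mathbb T_z(E_\infty)$ with coefficients in $O_E$ is a polynomial. As $N_EO_E=\psi(N_E)O_E$, this proves Theorem \ref{thmB}. For Theorem \ref{thmA}, take $E=H$ and $N=A$, and then evaluate at $z=1$.
\end{proof}

\subsection{The order of the factors in the wild case}\label{wild}${}$

\medskip

The operator $\mathcal L_N$ is $K$-linear, but in general it is not $H$-linear. The next result shows that Theorem \ref{thmB} contains the inclusion printed in \cite{ANT}, Theorem 3.8, whenever that inclusion is true.

\begin{proposition}\label{order}
Let $N$ be a level and $c=\psi(N)$. Then $c\,\mathcal L_N(O_E[z])\subset U(\widetilde\phi/O_E[z])$ if and only if $c\in K$.
\end{proposition}

\begin{proof}
If $c\in K$, then $c$ commutes with $\mathcal L_N$ and Theorem \ref{thmB} applies.

Conversely, assume the inclusion. Take $P\nmid N$ of degree $d$ and $a\in N\setminus P$, and write $f=\mathcal L_N(a)=\sum f_kz^k\in H[[z]]$. Then $f_0=a$, and the elements $f_1,\dots,f_{d-1}$ and $f_d-a/\psi(P)$ are integral at all the primes above $P$, or $P$-integral for short. By Theorem \ref{thmB} and by the assumption, $\exp_{\widetilde\phi}(f)$ and $\exp_{\widetilde\phi}(cf)$ both have coefficients in $B$.

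The coefficient of $z^k$ in $\exp_{\widetilde\phi}(f)$ is $\sum_{i\leq k}e_if_{k-i}^{q^i}$. By induction, $e_k$ is thus $P$-integral for $k<d$. The coefficients of $z^d$ in the two series now show that
$$\frac a{\psi(P)}+e_da^{q^d}\qquad\text{and}\qquad \frac{ca}{\psi(P)}+c^{q^d}e_da^{q^d}$$
are $P$-integral. Eliminating $e_d$, we find $c\equiv c^{q^d}\equiv\sigma_P(c)\pmod{PB}$. By Chebotarev's theorem, each $\sigma\in\Gal(H/K)$ equals $\sigma_P$ for infinitely many $P$. Hence $\sigma(c)=c$ for all $\sigma$, and $c\in K$.
\end{proof}

\begin{example}
Let $Q$ be a non-principal maximal ideal of $A$, let $t\in Q^{-1}\setminus A$, and let $E=H(y)$ with $y^p-y=t$. Then $N_E=Q$. Since $\psi(Q)B=QB$, we have $\psi(Q)\notin K$. So the order of the factors matters for this $E$.
\end{example}

\section{Log-algebraicity in several variables}\label{logalg}

The proof of Proposition \ref{formal} uses only that $V$ is a commutative $H$-algebra, that $R$ is a $B$-subalgebra, and that the additive maps $s_I$ satisfy \eqref{S1} and \eqref{S2}. It can therefore be applied directly to polynomials. Let $n\geq0$ and $X=(X_1,\dots,X_n)$, and let $\tau$ act on $E[X]$ by $f\mapsto f^q$. For $f\in E[X]$ and $I$ prime to $N_E$, put:
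$$I*f=(s_If)\big(\phi_I(X_1),\dots,\phi_I(X_n)\big),$$
where $s_I$ acts on the coefficients of $f$.

\begin{theorem}\label{thmlog}
For every level $N$ and every $f\in NO_E[X]$:
$$\exp_{\widetilde\phi}\Big(\sum_{I\text{ prime to }N}\frac{I*f}{\psi(I)}\,z^{\deg I}\Big)\in NO_E[X,z].$$
\end{theorem}

For $N=N_E$ this is \cite{ANT}, Theorem 4.2, with the factor $\psi(N_E)$ again applied first. The norm in step 2) below is adapted from Anderson \cite{AND2}; see also \cite{APTR} and the proof in \cite{ANT}.

\begin{proof}
Call the series $\sum_kg_kz^k$.

\medskip

\noindent 1) Take $V=E[X]$ and $R=O_E[X]$. The maps $f\mapsto I*f$ inherit \eqref{S1} and \eqref{S2} from the $s_I$, thanks to \eqref{H1} and \eqref{H3}. By Proposition \ref{formal}, every $g_k$ lies in $NO_E[X]$.

\medskip

\noindent 2) For $x\in\overline K$, let $\|x\|$ be the largest absolute value of a $K$-conjugate of $x$. Let $\Lambda\subset\overline K$ be the set of torsion points of $\phi$. It is infinite, and its elements are integral over $A$. It is also bounded. Indeed, fix $a\in A\setminus\mathbb F_q$. If $|x|$ is large, then $|\sigma(\phi_a)(x)|>|x|$ for all $\sigma\in\Gal(H/K)$, so $x$ has an infinite orbit under $\sigma(\phi_a)$ and is not a torsion point of $\sigma(\phi)$. We may thus define, for $g\in E[X]$:
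$$\|g\|=\sup_{\lambda\in\Lambda^n}\|g(\lambda)\|.$$
A non-zero $g\in O_E[X]$ takes a non-zero integral value on $\Lambda^n$, so $\|g\|\geq1$.

Let $\gamma$ be a $K$-automorphism of $\overline K$ extending $\sigma_I$. By \eqref{H1}, $\gamma^{-1}\phi_I(\Lambda)\subset\Lambda$. For $\lambda\in\Lambda^n$, the value $(I*f)(\lambda)$ is an $\mathbb F_p$-linear combination of elements $\gamma\big(f(\gamma^{-1}\phi_I(\lambda))\big)$ with such $\gamma$. Hence $\|I*f\|\leq\|f\|$, and:
$$\|g_k\|\leq\max_{i+\deg I=k}\|e_i\|\,\big(\|\psi(I)^{-1}\|\,\|f\|\big)^{q^i}.$$
The right-hand side tends to $0$, because $\|\psi(I)^{-1}\|\to0$ and $\|e_i\|r^{q^i}\to0$ for all $r>0$. By 1), it follows that $g_k=0$ for large $k$.
\end{proof}

\end{document}
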